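# Gorenstein edge rings, Serre's condition (S₂), and the depth conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the graphs whose edge ring is Gorenstein, with no normality assumption, and those whose edge ring satisfies Serre's condition (S₂). Neither property depends on the field. We also prove the conjecture of Hibi, Higashitani, Kimura and O'Keefe that an edge ring of dimension at least 7 has depth at least 7. The main tool is a filtration of the normalization by Gallai–Edmonds decompositions.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph on $n$ vertices and let $\Bbbk$ be a field. For $e=uv\in E$ put $a_e=\varepsilon_u+\varepsilon_v\in\mathbb Z^V$. Let $Q=Q(G)$ be the monoid generated by these vectors. The *edge ring* $R=\Bbbk[G]=\Bbbk[Q]$ is the quotient of $\Bbbk[x_e:e\in E]$ by the toric ideal of $G$.

### Previous results

Tatakis and Thoma [TT] studied when $R$ is a complete intersection, and Bermejo, García-Marco and Reyes [BGR] gave a polynomial-time test. The ring $R$ is normal if and only if no component of $G$ contains an *exceptional pair*, meaning two disjoint odd cycles with no edge between them [OH1, SVV]. Ohsugi and Hibi [OH2] gave Gorenstein criteria for normal edge rings. Recent refinements [Ha, HM] concern bipartite graphs, whose edge rings are normal.

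Much less was known without normality. Condition (R₁) is characterized in [HK]. For (S₂) there were a necessary condition [HiK] and special families [SD, DS]. To my knowledge there was no general Gorenstein criterion. In [HHKO], every pair $7\le \operatorname{depth}R\le\dim R$ is realized, and the lower bound 7 is conjectured.

### New results

Disjoint unions give tensor products, so the case to treat is a connected nonbipartite graph.

For $U\subseteq V$, let $T(U)$ be the set of isolated vertices of $G-U$. Call the other components of $G-U$ *large*, and let $k(U)$ be their number. Let $B(U)$ be the graph on $U\cup T(U)$ formed by the edges between $U$ and $T(U)$. Call $U$ *reduced* if every large component is nonbipartite. A nonempty reduced set $U$ is

- *elementary* if $B(U)$ is connected;
- an *obstruction* if $B(U)$ is disconnected and some two large components are both adjacent to every component of $B(U)$.

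Elementary sets correspond to the regular vertices and fundamental sets of [OH1].

**Theorem A.** *For connected nonbipartite $G$, the following are equivalent.*

1. *$R$ is Gorenstein.*
2. *The canonical module $\omega_R$, the graded dual of $H^n_{\mathfrak m}(R)$, is free of rank one.*
3. *$G$ has no obstruction, and there is $c\in\mathbb Z^V$ such that, for every elementary set $U$, the sum of $c$ over each large component of $G-U$ is odd and*
$$\sum_{u\in U}c_u-\sum_{t\in T(U)}c_t=2-k(U).$$

The difficult point is that (3) forces $R$ to be Cohen–Macaulay. If $G$ is 2-connected and $R$ is not normal, then every singleton is elementary with $k=1$, so the only candidate is $c=(1,\dots,1)$.

**Theorem B.** *For connected nonbipartite $G$, the ring $R$ satisfies (S₂) if and only if $G$ has no obstruction.*

**Theorem C.** *If $G$ is connected and $R$ is not normal, then*
$$\operatorname{depth}R\ \ge\ 1+\min\{|C_1|+|C_2| : (C_1,C_2)\text{ an exceptional pair}\}.$$
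*Consequently $\operatorname{depth}\Bbbk[G]\ge\min(7,\dim\Bbbk[G])$ for every graph $G$.*

Theorem C proves [HHKO, Conjecture 0.1], and the examples there show that 7 is best possible. Theorem B implies the conjecture of [DS] on triangular cacti (Section 7). We do not characterize Cohen–Macaulay edge rings, but we show that (S₂) is not sufficient.

Gallai–Edmonds decompositions of blown-up graphs have been used for powers of edge ideals; see [LT, CRS]. Lemma 5.1 is a convexity argument of a kind familiar from toric geometry; compare [AP].

Homology has coefficients in $\Bbbk$, and *acyclic* includes nonempty. We write $b(X)=\sum_{v\in X}b_v$.

## 2. Sign vectors

For the moment $G$ is arbitrary. The cone dual to $Q$ is
$$\mathcal D=\{y\in\mathbb R^V: y_u+y_v\ge0\text{ for all }uv\in E\}.$$
An edge $uv$ is *tight* for $y$ if $y_u+y_v=0$. For $F\subseteq E$, let $\Phi_F$ be the face on which all edges of $F$ are tight, and let $\mathbb NF$ be the monoid generated by the $a_e$ with $e\in F$. Let $\Phi(y)$ be the smallest face containing $y$.

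For a connected bipartite subgraph $X$, let $\chi_X$ denote either of the two vectors that are $1$ on one side of $X$, $-1$ on the other, and $0$ elsewhere. For a face $\Phi$, let $E_\Phi$ be the set of edges tight on all of $\Phi$. The bipartite components $X$ of $(V,E_\Phi)$ are the *nodes* of $\Phi$. Choosing one $\chi_X$ for each node gives a basis of the span of $\Phi$.

Put $\mathcal Y=\mathcal D\cap\{0,\pm1\}^V$ and $\mathcal Y_\Phi=\mathcal Y\cap\Phi$. We use the following terms for $y\in\mathcal Y$.

- Its *zero components* are the components of $G[y^{-1}(0)]$. The number of nonbipartite ones is $k(y)$. The vector $y$ is *reduced* if all of them are nonbipartite.
- Its *parts* are its restrictions to the components of the graph of tight edges on its support. We identify a part with its support when convenient. The vector $y$ is *connected* if it has exactly one part.

Every neighbour of a vertex of value $-1$ has value $1$ and lies in the same part. The following facts are immediate for every face $\Phi$.

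**(D1)** For $y\in\Phi$ and $\theta\ge0$, let $y^\theta_v=\operatorname{sgn}y_v$ if $|y_v|>\theta$, and $y^\theta_v=0$ otherwise. Then $y^\theta\in\mathcal Y_\Phi$ and $y=\int_0^\infty y^\theta\,d\theta$. So $\mathcal Y_\Phi$ generates $\Phi$.

**(D2)** If $y,y'\in\mathcal Y_\Phi$, then $y\circ y':=\operatorname{sgn}(2y+y')\in\mathcal Y_\Phi$. This vector equals $y$ on the support of $y$ and $y'$ elsewhere.

**(D3)** If $y\in\mathcal Y_\Phi$, then its parts lie in $\mathcal Y_\Phi$. So does $y\pm\chi_H$ for every bipartite zero component $H$.

For $b\in\mathbb Z^V$ and $y\in\{0,\pm1\}^V$, let $o_b(y)$ be the number of zero components $K$ with $b(K)$ odd. Put
$$f_b(y)=\langle b,y\rangle-o_b(y),\qquad\text{so that}\quad f_b(y)\equiv b(V)\pmod 2.$$
If $H$ is a connected bipartite subgraph on which $y$ vanishes, then
$$\langle b,\chi_H\rangle\le0\ \Longrightarrow\ f_b(y+\chi_H)\le f_b(y).\tag{2.1}$$
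Indeed, $o_b$ drops by at most one. It drops only if $b(H)$ is odd, and then $\langle b,\chi_H\rangle\le-1$.

Tutte's theorem on perfect $b$-matchings [Sch, Ch. 31] states that $b\in Q$ if and only if $f_b\ge0$ on $\mathcal Y$. Call $y\in\mathcal Y$ *$b$-good* if $f_b(y)\ge0$, and *$b$-bad* otherwise. A face $\Phi$ is *$b$-good* if every vector of $\mathcal Y_\Phi$ is. For $p=\sum_{e\in F}a_e$ we have $f_{b+2mp}(y)=f_b(y)+2m\langle p,y\rangle$. Taking $m$ large gives
$$b\in Q-\mathbb NF\iff\Phi_F\text{ is $b$-good}.\tag{2.2}$$

Now let $G$ be connected and nonbipartite. Then $\mathcal D$ is pointed and $\mathbb ZQ=L:=\{b:b(V)\text{ even}\}$. Reduced sets $U$ correspond to reduced vectors $1_U-1_{T(U)}$, whose parts are the components of $B(U)$. Counting nodes shows that $y\in\mathcal Y$ spans an extreme ray exactly when it is reduced and connected. We call these vectors *rays*. They correspond to the elementary sets.

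For $b\in L$, let $\Sigma_b(\Phi)$ be the polytopal complex formed by the cross-sections of the nonzero $b$-good faces of $\Phi$. Local cohomology is computed by the Ishida complex, whose terms are the localizations of $R$ at the faces of $Q$ [BH, §6.2]. By (2.2), this gives
$$H^{n-i}_{\mathfrak m}(R)_b\cong\widetilde H_{i-1}(\Sigma_b(\mathcal D)).\tag{2.3}$$
So $R$ is Cohen–Macaulay exactly when every $\Sigma_b(\mathcal D)$ is empty or acyclic.

Finally, $R$ satisfies (S₂) if and only if $Q$ is the intersection of its localizations at facets [GW, SS]. By (2.2), and by replacing $b$ with $b+2mp$ as above, this is equivalent to:
$$\text{for all }b\in L,\text{ a face is $b$-good whenever all its rays are $b$-good.}\tag{2.4}$$
It suffices to check (2.4) for the face $\mathcal D$.

## 3. Proof of Theorem B

Suppose $y$ corresponds to an obstruction. Let $u_1,\dots,u_r$ be its parts, with $r\ge2$, all adjacent to the zero components $K$ and $K'$. The face $\Phi(y)$ consists of the nonnegative combinations of the $u_i$, since adjacency to $K$ forces each coefficient to be nonnegative. Take $b=\varepsilon_v+\varepsilon_{v'}$ with $v\in K$ and $v'\in K'$. Then $f_b(u_i)=0$ for all $i$, but $f_b(y)=-2$. So (2.4) fails.

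Conversely, suppose there is no obstruction, and all rays are $b$-good for some $b\in L\setminus Q$. Then $\langle b,\cdot\rangle\ge0$ on $\mathcal D$. By Tutte's theorem, (D3) and (2.1), there is a $b$-bad reduced vector. Choose one, $y$, with the fewest parts. It is neither zero nor a ray, so it has at least two parts.

*Every part $u$ is adjacent to a zero component.* Suppose not. If $u$ induces a bipartite graph, replace $y$ by $y-2u$. Otherwise replace $y$ by $y-u$. In both cases the result is a $b$-bad reduced vector with fewer parts, a contradiction.

It follows that every sum of distinct parts of $y$ is reduced. In particular, each part is a ray. Let $p(u)$ be the number of zero components adjacent to $u$ on which $b$ has odd sum. By minimality,
$$0\le f_b(y-u)\le f_b(y)-\langle b,u\rangle+p(u),$$
so $p(u)\ge\langle b,u\rangle+2$.

*Two zero components $K,K'$ adjacent to $u$ lie in different components of $G-u$.* Take a minimal set of parts separating $K$ from $K'$. It contains $u$. After this set is deleted, each of its members is adjacent to the components containing $K$ and $K'$, by minimality. If it had two or more members, their sum would give an obstruction. So it is $\{u\}$.

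Choose $u$ so that all other parts lie in one component of $G-u$. To do so, contract each part to a vertex and take a leaf of a minimal tree containing these vertices. With at most one exception, the zero components adjacent to $u$ are then whole components of $G-u$. Hence
$$f_b(u)\le\langle b,u\rangle-(p(u)-1)<0.$$
This contradicts the assumption that all rays are $b$-good. ∎

## 4. The Gallai–Edmonds filtration and Theorem C

Let $G$ be connected and nonbipartite, and put
$$M=\mathbb Z^V\cap\mathbb R_{\ge0}Q,\qquad Q^*=Q^*(G)=\{b:b-\varepsilon_v\in Q\text{ for all }v\in V\}.$$
We have $Q^*\subseteq M$, because $2b=(b-\varepsilon_u)+(b-\varepsilon_v)+a_{uv}$ for an edge $uv$.

For $b\in\mathbb N^V$, let $G^b$ be obtained by replacing each vertex $v$ with $b_v$ nonadjacent copies and joining copies of adjacent vertices. Let $\delta(b)$ be the number of vertices missed by a maximum matching of $G^b$. Let $D(b)$ be the set of $v\in V$ having a copy missed by some maximum matching. Partition $M$ into the nonempty *strata*
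$$S(D,\delta)=\{b\in M:D(b)=D,\ \delta(b)=\delta\}.$$
The stratum with $D=\emptyset$ is $Q=S(\emptyset,0)$, and the one with $D=V$ is $Q^*=S(V,1)$. Call the others *proper*.

We use the Gallai–Edmonds theorem [LP, Theorem 3.2.1]. In any graph, let $D$ be the set of vertices missed by some maximum matching, let $A=N(D)\setminus D$, and let $C$ be the remaining vertices. Then:

- each component of $D$ is factor-critical, meaning that deleting any one vertex leaves a graph with a perfect matching;
- $C$ has a perfect matching;
- each nonempty $A'\subseteq A$ is adjacent to more than $|A'|$ components of $D$;
- the number of vertices missed by a maximum matching is the number of components of $D$ minus $|A|$.

Fix a proper stratum $S=S(D,\delta)$. Let $T$ be the set of isolated vertices of $G[D]$, and let $K_1,\dots,K_k$ be its other components. Put
$$A=N(D)\setminus D,\qquad C=V\setminus(A\cup D),\qquad h=k-\delta.$$
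Let $B$ be the graph on $A\cup T$ formed by the edges between $A$ and $T$.

Call $Z\subseteq A\cup T$ *closed* if it contains every neighbour in $T$ of $Z\cap A$. Let $\nu(Z)$ be the number of $K_i$ adjacent to $Z$. Write $x[Z]=x(Z\cap T)-x(Z\cap A)$. Let $\Lambda$ be the set of $x\in\mathbb Z^{A\cup T}$ with $x[A\cup T]=-h$ and
$$x[Z]+\min(h+1,\nu(Z))\ge1\quad\text{for all nonempty closed }Z.\tag{4.1}$$

**Lemma 4.1.** *Each $K_i$ is nonbipartite, $1\le\delta\le k$, and*
$$S=Q^*(K_1)\times\dots\times Q^*(K_k)\times Q(G[C])\times\Lambda.$$

*Proof.* Given $x[A\cup T]=-h$, the inequality (4.1) is equivalent to the pair
$$\text{(i) } x(Z\cap T)+\nu(Z)>x(Z\cap A),\qquad\text{(ii) } x(A\setminus Z)\ge x(T\setminus Z).$$

Let $b\in S$ and $x=b|_{A\cup T}$. Apply the Gallai–Edmonds theorem to $G^b$. The copies of $D$ induce $x(T)$ singleton components and the blow-ups of the $K_i$. Hence each $K_i$ is nonbipartite, $b|_{K_i}\in Q^*(K_i)$, $b|_C\in Q(G[C])$, and $\delta=k+x(T)-x(A)$.

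The theorem gives (i) when $x(Z\cap A)>0$. When $x(Z\cap A)=0$, (i) holds because $x>0$ on $T$ and every vertex of $A$ has a neighbour in $D$. Inequality (ii) holds because $b\in M$ and $1_{A\setminus Z}-1_{T\setminus Z}\in\mathcal D$. Taking $Z=\emptyset$ here gives $h\ge0$.

Conversely, let $b$ belong to the product. Then (i) gives $x>0$ on $T$, and (ii), together with $h\ge0$, gives $x\ge0$ on $A$. The copies of $D$ induce $x(A)+\delta$ factor-critical components. By (i) and Hall's theorem, the copies of $A$ can be matched to distinct such components, avoiding any prescribed one. So there is a matching of $G^b$ that misses exactly $\delta$ vertices, including any prescribed copy of a vertex of $D$. Every matching misses at least $\delta$ copies of vertices of $D$. Hence $\delta(b)=\delta$ and $D(b)=D$.

By (ii) and Hall's theorem, the copies of $T$ can be matched into those of $A$. The Mendelsohn–Dulmage theorem then gives a matching between copies of $A$ and components that covers all copies of both $A$ and $T$. Thus $b$ is the sum of an element of $Q$ and the vectors $b|_{K_i}$ for the unmatched $K_i$. These all lie in $M$, so $b\in M$. ∎

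In particular there are finitely many strata. For any edge $e$ we have $\delta(b+a_e)\le\delta(b)$, and equality implies $D(b+a_e)\supseteq D(b)$. Order the strata by increasing $\delta$, and for equal $\delta$ by decreasing $|D|$. Initial unions of strata then span $R$-submodules of $\Bbbk[M]$.

The module $\Bbbk[M]$ splits according to the parity of $b(V)$. We obtain filtrations of the two summands, beginning with $\Bbbk[Q]$ and $\Bbbk[Q^*]$ respectively. The remaining quotients are modules $\Bbbk[S]$ with $S$ proper. By Lemma 4.1,
$$\Bbbk[S]\cong\bigotimes_{i=1}^k\Bbbk[Q^*(K_i)]\otimes\Bbbk[Q(G[C])]\otimes\Bbbk[\Lambda].\tag{4.2}$$
The edges of $K_i$, $G[C]$ and $B$ act on their own factors. Every other edge changes $x(A)-x(T)$ and therefore acts as zero.

**Proof of Theorem C.** By Hochster's theorem [BH, Theorem 6.3.5], $\Bbbk[M]$ is Cohen–Macaulay. It is finite over $R$, so it has depth $n$ as an $R$-module. Let $g(G)$ be the length of a shortest odd cycle.

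We first show by induction on $n$ that $\operatorname{depth}\Bbbk[Q^*(G)]\ge g(G)$. By induction, (4.2) and the Künneth formula for local cohomology, every proper stratum satisfies
$$\operatorname{depth}\Bbbk[S]\ge\sum_{i=1}^k g(K_i).\tag{4.3}$$
Since $k\ge1$, the long exact sequences give $\operatorname{depth}\Bbbk[Q^*]\ge\min(n,g(G)+1)\ge g(G)$.

Now let $\mu$ be the minimum in the theorem. A proper stratum in the even summand has $k\ge\delta\ge2$. Odd cycles in $K_1$ and $K_2$ form an exceptional pair, so (4.3) gives $\operatorname{depth}\Bbbk[S]\ge\mu$. Therefore $\operatorname{depth}R\ge\min(n,\mu+1)$. This equals $\mu+1$ because $G$ is connected.

The last assertion follows because $\mu\ge6$, normal edge rings are Cohen–Macaulay, and depth is additive over the components of $G$. ∎

## 5. A vanishing theorem

Let $G$ be any graph and $P=\Bbbk[x_e:e\in E]$. For $F\subseteq E$, let $\mathcal H_F(S)$ denote the total cohomology of
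$$\Bbbk[S]\otimes_P\bigotimes_{e\in F}P_{x_e}\otimes_P\bigotimes_{e\notin F}(P\to P_{x_e}).$$
If $S+Q\subseteq S$, the degree-$b$ part of this complex has a basis indexed by the sets $F'$ with $F\subseteq F'\subseteq E$ and $b\in S-\mathbb NF'$. It is the relative cochain complex of the simplex on $E\setminus F$ modulo the subcomplex of excluded sets.

**Lemma 5.1.** *Let $\psi$ be a convex, positively homogeneous, piecewise linear function on $\mathbb R^V$. Suppose that, for all $F'\supseteq F$,*
$$b\in S-\mathbb NF'\iff\psi\ge0\text{ on }\Phi_{F'}.$$
*Let $z\in\Phi_F$ satisfy $\psi(y-sz)\le\psi(y)$ for all $y$ and all $s\ge0$. If $\psi(-z)<0$, or if some edge is not tight for $z$, then $\mathcal H_F(S)_b=0$.*

*Proof.* If every edge is tight for $z$, then $-z$ lies in every $\Phi_{F'}$ and $\psi(-z)<0$. So the complex is zero.

Otherwise $F\ne E$. Put $W=\{y\in\Phi_F:\psi(y)\le-1\}$. If $W$ is empty, no set is excluded and the complex is exact. If not, the excluded sets form the nerve of the polyhedra $W\cap\Phi_{\{e\}}$ for $e\notin F$. Let $W'$ be their union, and put
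$$s(y)=\min\{\langle a_e,y\rangle/\langle a_e,z\rangle:\langle a_e,z\rangle>0\}.$$
The homotopy $y\mapsto y-t\,s(y)z$, for $0\le t\le1$, preserves both $W$ and $W'$. It retracts both onto $\{y\in W:s(y)=0\}$. Since $W$ is convex, $W'$ is contractible. The nerve theorem finishes the proof. ∎

**Proposition 5.2.** *Let $z\in\mathcal Y$ be reduced. Let $F$ be a set of edges tight for $z$ that contains all edges of its zero components.*

*(a) If $\mathcal H_F(Q)_b\ne0$, then $f_b(z)\le0$.*

*If $G$ is connected and nonbipartite, then also:*

*(b) If $\mathcal H_F(Q^*)_b\ne0$, then $f_b(z)\le-1$.*

*(c) If $\mathcal H_F(Q)_b\ne0$ and $z\ne0$, then $f_b(z)<0$.*

*Proof.* We use induction on $n$. By the Künneth formula we may assume that $G$ is connected.

Lemma 5.1 applies to $M=\mathbb Z^V\cap\mathbb R_{\ge0}Q$ with $\psi=\langle b,\cdot\rangle$. It shows that $\mathcal H_F(M)_b\ne0$ implies $\langle b,z\rangle\le0$. The inequality is strict if $G$ is nonbipartite and $z\ne0$. For bipartite $G$ we have $Q=M$, so (a) follows. For nonbipartite $G$, the filtrations and parity reduce all three assertions to the following statement about proper strata $S=S(D,\delta)$:
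$$\mathcal H_F(S)_b\ne0\ \Longrightarrow\ f_b(z)\le-\delta.\tag{5.1}$$

Assume $\mathcal H_F(S)_b\ne0$. Then no edge of $F$ acts as zero in (4.2). Each zero component of $z$ is nonbipartite and has all its edges in $F$, so it lies in some $K_i$ or in $C$. In particular $z$ has no zero on $A\cup T$.

By the Künneth formula, each factor in (4.2) has nonzero cohomology in the corresponding degree. Put $x=b|_{A\cup T}$, so that $x[A\cup T]=-h$. Induction gives
$$f_b(z)\le-k+\langle x,z|_{A\cup T}\rangle.$$
It remains to prove that $\langle x,z|_{A\cup T}\rangle\le h$.

On the dual cone of $B$, use the coordinates $\xi_t=y_t$ for $t\in T$ and $\xi_a=-y_a$ for $a\in A$. The cone then consists of the $\xi$ whose sets $\{\xi>\theta\}$ are all closed. Define
$$\gamma(Z)=x[Z]-\frac{|Z|}{|A\cup T|}+\min(h+1,\nu(Z)).$$
Since $G$ is connected, $\nu(A\cup T)=k\ge h+1$. So $\gamma$ vanishes on $\emptyset$ and on $A\cup T$. For nonempty $Z$, inequality (4.1) is equivalent to $\gamma(Z)\ge0$.

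The function $\min(h+1,\nu)$ is monotone and submodular. Its Lovász extension is therefore convex [Lo] and nondecreasing in each coordinate. The Lovász extension of $\gamma$,
$$\psi(\xi)=\int_{-\infty}^{\infty}\gamma(\{\xi>\theta\})\,d\theta,$$
differs from it by a linear function, so $\psi$ is convex.

Let $F'\subseteq E(B)$. Then $x\in\Lambda-\mathbb NF'$ exactly when $\gamma(Z)\ge0$ for every closed $Z$ that separates the ends of no edge of $F'$. This holds exactly when $\psi\ge0$ on the face defined by $F'$.

Let $Z_0=\{t\in T:z_t=1\}\cup\{a\in A:z_a=-1\}$. This set is closed and separates the ends of no edge of $F\cap E(B)$. Moreover,
$$\langle x,z|_{A\cup T}\rangle=h+2x[Z_0].$$
Suppose $x[Z_0]\ge1$. Then $Z_0\ne A\cup T$, because $h\ge0$. For $s>0$ we obtain
$$\psi(\xi)-\psi(\xi-s1_{Z_0})\ge s\left(x[Z_0]-\frac{|Z_0|}{|A\cup T|}\right)>0.$$
By Lemma 5.1, the factor $\Lambda$ has no cohomology in degree $x$. This is a contradiction, so $x[Z_0]\le0$ and (5.1) holds. ∎

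## 6. Proof of Theorem A

The implication (1)⇒(2) is standard.

### (2) implies (3)

Canonical modules satisfy (S₂), so $G$ has no obstruction by Theorem B. Let $c\in L$ be the degree of a homogeneous generator of $\omega_R$. By (2.3) and (2.4), for $b\in L$,
$$f_{-b}(\rho)\le-2\text{ for all rays }\rho\iff f_{b-c}(\rho)\ge0\text{ for all rays }\rho.$$

Fix a ray $\rho$. Add to $b$ a large even multiple of the sum of the edge vectors tight for $\rho$. Both conditions then hold at every other ray, and nothing changes at $\rho$. So the equivalence holds for $\rho$ alone.

Choose $u$ with $\rho_u=1$. Adding $2\varepsilon_u$ to $b$ lowers $f_{-b}(\rho)$ by 2 and raises $f_{b-c}(\rho)$ by 2. Both numbers are even, so their sum must be $-2$. That is,
$$o_b(\rho)+o_{b-c}(\rho)=2-\langle c,\rho\rangle\qquad\text{for all }b\in L.$$
Suppose a zero component $K$ had $c(K)$ even. Adding $\varepsilon_u+\varepsilon_v$ to $b$, with $v\in K$, would change the left side. Hence every $c(K)$ is odd, and the left side equals $k(\rho)$. This is (3).

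### (3) implies (1)

Condition (3) implies $c\in L$, and (2.4) holds by Theorem B. For $b\in L$ put $b'=-c-b$. Then
$$f_b(\rho)+f_{b'}(\rho)=-2\qquad\text{for every ray }\rho.$$
So each ray is good for exactly one of $b$ and $b'$. By (2.3) and (2.4), the canonical module is spanned by the monomials with exponents in $c+Q$. It therefore suffices to prove that $R$ is Cohen–Macaulay.

Suppose it is not. By (2.3), we can choose a face $\Phi$ of least dimension such that, for some $b\in L$, the complex $\Sigma_b(\Phi)$ is neither empty nor acyclic. Fix such a $b$. Colour the rays of $\Phi$ according to whether they are $b$-good or $b$-bad. Both colours occur.

Call a vertex *null* if its coordinate vanishes on $\Phi$, *free* if its coordinate takes both signs on $\Phi$, and *rigid* otherwise. The null vertices are those of the nonbipartite components of $(V,E_\Phi)$. Each node is entirely free or entirely rigid. No free vertex is adjacent to a null vertex.

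Call $z\in\mathcal Y_\Phi$ *full* if it vanishes only on the null vertices. Full vectors are reduced. The sign vector of a generic point of $\Phi$ is full. By (D2), every vector of $\mathcal Y_\Phi$ extends to a full one.

**Claim 1.** *The complex $\Sigma_{b'}(\Phi)$ is also neither empty nor acyclic. For every full $z$, the face $\Phi(z)$ has rays of both colours.*

Let $\mathcal B$ be the poset of proper faces of $\Phi$ that are not $b$-good. Its order complex is a deformation retract of the complement of $\Sigma_b(\Phi)$ in the boundary sphere of a cross-section of $\Phi$. By Alexander duality, $\mathcal B$ is not acyclic.

The nonzero $b'$-good faces form a subposet of $\mathcal B$. Those below a given $\Psi\in\mathcal B$ form $\Sigma_{b'}(\Psi)$. This complex is nonempty by (2.4), and hence acyclic by the minimality of $\Phi$. By the homological form of Quillen's fibre lemma, $\Sigma_{b'}(\Phi)$ has the homology of $\mathcal B$. This proves the first assertion, so the roles of $b$ and $b'$ are symmetric.

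Cover $\mathcal B$ by the subposets $\{\Psi\in\mathcal B:\Psi\subseteq\Phi_{\{e\}}\}$ for $e\notin E_\Phi$. Each nonempty intersection has a greatest element, so the nerve is not acyclic. By (2.2), this nerve is the excluded subcomplex in the description of $\mathcal H_{E_\Phi}(Q)_b$. Hence $\mathcal H_{E_\Phi}(Q)_b\ne0$.

By Proposition 5.2(c), every full $z$ is $b$-bad. By symmetry it is also $b'$-bad. Now apply (2.4).

**Claim 2.** *Let $y,y'\in\Phi$ be nonzero, and suppose every facet of $\Phi$ contains $y$ or $y'$. Then all rays of $\Phi(y)$ and $\Phi(y')$ have the same colour.*

Otherwise there are a $b$-good ray $\rho$ and a $b$-bad ray $\rho'$ such that every facet contains one of them. The complex $\Sigma_b(\Phi)$ is the union of the $\Sigma_b(\Psi)$ over the facets $\Psi$ not containing $\rho'$. Every intersection of these complexes contains $\rho$, so it is acyclic by the minimality of $\Phi$. By Mayer–Vietoris, $\Sigma_b(\Phi)$ is acyclic, a contradiction.

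We now derive a contradiction from these two claims in four steps.

**Step 1. Every nonzero vector of $\Phi$ is nonzero at some rigid vertex.**

Suppose a nonzero $y\in\Phi$ vanishes at all rigid vertices. Perturb $y$ within $\Phi$ so that its largest absolute value is attained on a single node $X$, which is free. By (D1), $\chi_X\in\Phi$ for one choice of sign. Since $X$ is free, some full $z$ equals $-\chi_X$ on $X$.

An edge that is not tight for $\chi_X$ has an end where $\chi_X=1$. There $z=-1$, so the edge is tight for $z$. Thus every facet contains $\chi_X$ or $z$. Claim 2 now contradicts Claim 1, which proves Step 1.

Let $w_v$ be the sign that the coordinate of a rigid vertex $v$ takes on $\Phi$, and put $w_v=0$ elsewhere. If $w_v=-1$, then every neighbour of $v$ is rigid with sign $1$. Also $w$ lies in the span of $\Phi$, so $w\in\mathcal Y_\Phi$. Let $w_1,\dots,w_s$ be its parts, with supports $P_1,\dots,P_s$. Every full vector agrees with $w$ on the rigid vertices.

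By (D3), a bipartite zero component of a vector in $\mathcal Y_\Phi$ consists of free vertices. We record three consequences of Step 1.

*(α) The parts of a full vector $z$ are exactly the rays of $\Phi(z)$.*

Each part contains some $P_j$, by Step 1. Every zero component of a part contains a null vertex or another part, so it is nonbipartite. Hence the parts are rays. They span $\Phi(z)$ linearly, and the rigid vertices force nonnegative coefficients.

By Claim 1, $z$ therefore has parts of both colours. In particular $s\ge2$.

*(β) If $y\in\mathcal Y_\Phi$ is connected, then $\langle c,y\rangle=2-k(y)$, and $c(K)$ is odd for each nonbipartite zero component $K$.*

Let $\chi=\sum\chi_H$, summed over the bipartite zero components with arbitrary signs. By Step 1, no $\chi_H$ is a part of $y\pm\chi$. So $y+\chi$ and $y-\chi$ are rays of $\Phi(y)$. Average their equations in (3).

Say that $y\in\mathcal Y_\Phi$ *touches* $P_j$ if its support meets $P_j$ or contains a free neighbour of $P_j$.

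*(γ) After possibly exchanging $b$ and $b'$, all rays of all the faces $\Phi(w_j)$ are $b$-bad, and every $b$-good ray of $\Phi$ touches every $P_j$.*

Suppose $y\ne0$ does not touch $P_j$. An edge that is tight for neither $y$ nor $w_j$ joins rigid vertices $u\notin P_j$ and $v\in P_j$, with $w_u=w_v=1$. Its inequality is the sum of two linearly independent inequalities valid on $\Phi$, so it does not define a facet. Hence Claim 2 applies to $y$ and $w_j$.

Taking $y=w_i$ with $i\ne j$ shows that all rays of all the $\Phi(w_j)$ have one colour. Taking $y$ to be a ray gives the second assertion.

**Step 2. We have $\langle c,\chi_X\rangle=0$ for every free node $X$.**

The hyperplane on which the coordinate of $X$ vanishes meets the relative interior of $\Phi$. The sign vector $u$ of a generic point of the intersection vanishes exactly on $X$ and the null vertices. The graph $G[X]$ is bipartite, since an edge within one side would make $X$ rigid. So $X$ is a bipartite zero component of $u$.

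Fix either sign of $\chi_X$. The part of the full vector $u+\chi_X$ containing $X$ is a ray
$$y=\chi_X+u_1+\dots+u_p,$$
where $p\ge1$ and the $u_i$ are parts of $u$ adjacent to $X$. By (β),
$$\langle c,\chi_X\rangle=2-2p+\sum_i k(u_i)-k(y).$$

The support of $y-u_i$ is connected, so it lies in one zero component $H_i$ of $u_i$. The other zero components of $u_i$ are zero components of $y$ attached only to $u_i$. They are therefore distinct for different $i$. This gives $\sum_i k(u_i)\le k(y)+p$, so $\langle c,\chi_X\rangle\le0$ when $p\ge2$.

If $p=1$ and $H_1$ is nonbipartite, then $H_1\setminus X$ is nonempty and contains a further zero component of $y$. So $k(u_1)\le k(y)$ whenever $p=1$, and again $\langle c,\chi_X\rangle\le0$. Since the sign of $\chi_X$ was arbitrary, Step 2 follows.

In particular, $c$ has even sum on every free node. Applying (β) to $w_j$ gives:

*(δ) Every nonbipartite component of $G-P_j$ contains a vertex that is not free.*

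**Step 3. A connected vector of $\mathcal Y_\Phi$ meets exactly one $P_j$.**

Choose a connected $y$ for which $J=\{j:y\text{ meets }P_j\}$ is as large as possible, and suppose $|J|\ge2$. We may enlarge $y$ to a part of a full vector. By Step 2, $\langle c,y\rangle=\sum_{j\in J}\langle c,w_j\rangle$. Hence (β) gives
$$\sum_{j\in J}k(w_j)=k(y)+2(|J|-1).\tag{6.1}$$

For $j\in J$, call a component of $G-P_j$ *inner* if it contains some $P_i$ with $i\in J$, and *outer* otherwise. Join $i,j\in J$ when some path connects $P_i$ to $P_j$ while avoiding the other sets indexed by $J$. This graph on $J$ is connected; take a spanning tree. The number of inner components of $G-P_j$ is at most the degree of $j$ in this tree. So there are at most $2(|J|-1)$ inner components in total.

By (6.1), there are at least $k(y)$ nonbipartite outer components. They are pairwise disjoint, because each is a component of $G-\bigcup_{i\in J}P_i$ attached to a single $P_j$. By (δ), each contains a zero of $y$, and hence a whole zero component of $y$. The ray $y$ has exactly $k(y)$ zero components. So every one of them lies in an outer component.

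Full vectors have at least two parts, so there is an index $l\notin J$. Then $P_l$ lies in an outer component $H$ of $G-P_j$ for some $j\in J$.

Choose a connected $y'\in\mathcal Y_\Phi$ containing $P_l$ with maximal support. By (D2), it is a part of a full vector $z$. It also contains every free neighbour $v$ of $P_l$: otherwise, composing it with a vector that is $-1$ at $v$ would produce a larger part. So the other parts of $z$ do not touch $P_l$, and they are $b$-bad by (γ). By Claim 1, $y'$ is $b$-good.

Hence $y'$ touches $P_i$ for each $i\in J\setminus\{j\}$. Such a $P_i$ neither meets $H$ nor is adjacent to it. So $y'$ is not contained in $H$. It therefore meets $P_j$, and so contains $P_j$.

Let $y^*$ equal $y'$ on $H$ and $y$ elsewhere. The vectors $y$ and $y'$ agree on $P_j$, and all edges leaving $H$ end in $P_j$. So $y^*\in\mathcal Y_\Phi$. A shortest $y'$-tight path from $P_l$ to $P_j$ stays in $H\cup P_j$. For $i\in J$, a shortest $y$-tight path from $P_i$ to $P_j$ avoids $H$. Thus one part of $y^*$ contains $P_l$ and all $P_i$ with $i\in J$. This contradicts the maximality of $J$.

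**Step 4. Some full vector has only $b$-bad parts.**

For a free vertex $v$ and a sign $\sigma$, choose $y\in\mathcal Y_\Phi$ with $y_v=\sigma$. Let $j(v,\sigma)$ be the index of the unique $P_j$ met by the part containing $v$. This does not depend on $y$. Indeed, given two choices $y$ and $y'$, apply (D1) to $y+y'$ with $\theta=1$. The resulting part containing $v$ lies in both original parts and meets some $P_j$.

Let $uv$ be an edge with $v$ free. Since $y_v=-1$ forces $y_u=1$, we have $j(v,-)=j(u,+)$ if $u$ is free, and $j(v,-)=i$ if $u\in P_i$.

Let $H$ be a component of the graph induced on the free vertices. If $H$ were nonbipartite, $j(\cdot,\cdot)$ would be constant on $H\times\{\pm\}$. Then $H$ would be a component of some $G-P_j$, contrary to (δ). So all these $H$ are bipartite.

Choose signs with $\langle b,\chi_H\rangle\le0$. By (D3), $z=w+\sum_H\chi_H$ is full. By Step 3, each part of $z$ is a single $w_j$ plus some of the $\chi_H$.

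To build this part from $w_j$, first add the $\chi_H$ for which $H$ is a zero component of $w_j$. By the proof of (β), the result is a ray of $\Phi(w_j)$, and it is $b$-bad by (γ). Then add the remaining $\chi_H$ of the part one at a time. By (2.1), $f_b$ does not increase.

So every part of $z$ is $b$-bad. By (α), this contradicts Claim 1. Hence $R$ is Cohen–Macaulay, and Theorem A is proved. ∎

## 7. Applications and examples

**Triangular cacti.** An obstruction yields a cycle meeting two nonadjacent large components. This is impossible if every block of $G$ is complete. By Theorem B, all such graphs have (S₂) edge rings. This proves the conjecture of Dinu and Shibu Deepthi [DS] for triangular cacti, which they proved in diameter 4.

**2-connected non-normal Gorenstein graphs.** Tatakis and Thoma [TT] proved that 2-connected complete intersection graphs have normal edge rings. The analogue for Gorenstein graphs fails.

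For $p\ge2$, take the complete bipartite graph with sides $X$ and $Y$, where $|X|=p$ and $Y=\{t_1,\dots,t_p,k_1,k_1',k_2,k_2'\}$. Add vertices $m_1,m_2$ and triangles $k_ik_i'm_i$. This graph is 2-connected, and the two triangles form an exceptional pair.

Every odd cycle uses $k_1k_1'$ or $k_2k_2'$. So an obstruction $U$ would contain $X$ and avoid the ends of these two edges. A vertex $t_j$ or $m_i$ in $U$ would be a component of $B(U)$ not adjacent to both large components. Hence $U=X$. But $B(X)$ is connected, so there is no obstruction.

Apart from singletons, the elementary sets are $U=N(T)$ for the following $T$.

| $T$ | $\lvert U\rvert-\lvert T\rvert$ | $k(U)$ |
|---|---|---|
| $X\cup\{m_1,m_2\}$ | $2$ | $0$ |
| $\{m_i\}$ | $1$ | $1$ |
| all $t_j$, and one of $k_i,k_i'$ for each of $r\in\{0,1,2\}$ indices $i$ | $r$ | $2-r$ |

All large components have odd order. So Theorem A applies with $c=(1,\dots,1)$, and the edge ring is Gorenstein but not normal.

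**(S₂) does not imply Cohen–Macaulay.** Take $K_{2,4}$ with sides $\{u_1,u_2\}$ and $\{t,k_1,k_2,k_3\}$, and attach a triangle at each $k_i$.

An obstruction would contain $u_1$ and $u_2$. It would not contain $t$, which is adjacent to no large component. Then only one component of $B(U)$ is adjacent to the surviving triangles. So there is no obstruction, and $R$ satisfies (S₂).

Let $b$ be $0$ at $u_1$ and $u_2$, $-1$ at $t$, and $-m$ on the nine triangle vertices, with $m$ large and odd. A ray that is nonzero on a triangle has positive sum there, so it is $b$-bad. The remaining rays are
$$\varepsilon_{u_1},\qquad\varepsilon_{u_2},\qquad\varepsilon_t,\qquad\varepsilon_{u_1}+\varepsilon_{u_2}-\varepsilon_t,$$
and $f_b$ takes the values $0,0,-2,-2$ on them. Any face containing the first two contains the last two. So $\Sigma_b(\mathcal D)$ consists of two points, and $H^{n-1}_{\mathfrak m}(R)\ne0$ by (2.3).

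## References

[AP] K. Altmann, D. Ploog, *Displaying the cohomology of toric line bundles*, Izv. Math. 84 (2020).

[BGR] I. Bermejo, I. García-Marco, E. Reyes, *Graphs and complete intersection toric ideals*, arXiv:1210.1950.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge Univ. Press, 1998.

[CRS] T. Chau, A. Roy, K. Saha, *The regularity of symbolic-ordinary discrepancy of edge ideals and Minh's conjecture*, arXiv:2612.02034.

[DS] R. Dinu, N. Shibu Deepthi, *On the (S₂)-condition of edge rings for cactus graphs*, arXiv:2402.17413.

[GW] S. Goto, K. Watanabe, *On graded rings II*, Tokyo J. Math. 1 (1978), 237–261.

[Ha] Y. Hatasa, *A palindromicity criterion for the h-polynomials of bipartite edge rings*, arXiv:2605.26865.

[HHKO] T. Hibi, A. Higashitani, K. Kimura, A. B. O'Keefe, *Depth of edge rings arising from finite graphs*, Proc. Amer. Math. Soc. 139 (2011), 3807–3813.

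[HiK] A. Higashitani, K. Kimura, *A necessary condition for an edge ring to satisfy Serre's condition (S₂)*, Adv. Stud. Pure Math. 77 (2018).

[HK] T. Hibi, L. Katthän, *Edge rings satisfying Serre's condition (R₁)*, Proc. Amer. Math. Soc. 142 (2014), 2537–2541.

[HM] Y. Hatasa, K. Matsushita, *Almost Gorenstein edge rings of bipartite graphs and their h-vectors*, arXiv:2611.01032.

[Lo] L. Lovász, *Submodular functions and convexity*, in *Mathematical Programming: The State of the Art*, Springer, 1983.

[LP] L. Lovász, M. D. Plummer, *Matching Theory*, North-Holland, 1986.

[LT] H. M. Lam, N. V. Trung, *Associated primes of powers of edge ideals and ear decompositions of graphs*, Trans. Amer. Math. Soc. 372 (2019).

[OH1] H. Ohsugi, T. Hibi, *Normal polytopes arising from finite graphs*, J. Algebra 207 (1998), 409–426.

[OH2] H. Ohsugi, T. Hibi, *Special simplices and Gorenstein toric rings*, J. Combin. Theory Ser. A 113 (2006).

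[Sch] A. Schrijver, *Combinatorial Optimization*, Springer, 2003.

[SD] N. Shibu Deepthi, *Non-normal edge rings satisfying (S₂)-condition*, arXiv:2207.01217.

[SS] U. Schäfer, P. Schenzel, *Dualizing complexes of affine semigroup rings*, Trans. Amer. Math. Soc. 322 (1990), 561–582.

[SVV] A. Simis, W. V. Vasconcelos, R. H. Villarreal, *The integral closure of subrings associated to graphs*, J. Algebra 199 (1998).

[TT] C. Tatakis, A. Thoma, *On complete intersection toric ideals of graphs*, arXiv:1110.1059.
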